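\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\st}{\operatorname{st}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[The Hilbert--Einstein function beyond dimension three]{On the Hilbert--Einstein function and the rigidity of polyhedra beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Delaunay triangulation, with $m$ interior vertices, of a convex $4$-polytope or of a compact hyperbolic $4$-manifold with convex or empty boundary. We prove that the Hessian of the Hilbert--Einstein (Regge) function has exactly $m$ positive eigenvalues, and that its kernel comes from displacements of the vertices. The statement fails without the Delaunay condition, and it fails in dimensions five and higher.

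The proof rests on a discrete Bochner formula, valid in all dimensions $d\ge3$, which reduces the question to Minkowski's quadratic inequality. It also gives a signature theorem for a modified Regge equation in every dimension, and rigidity theorems for non-convex polyhedra in $\R^d$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Convexity and rigidity in dimension three.}

The first-order counterpart of Cauchy's rigidity theorem is due to Dehn \cite{Dehn}.

\begin{thm}[Dehn 1916]
Convex polyhedra in $\R^3$ are infinitesimally rigid.
\end{thm}

One explanation of this fact is variational. Triangulate the polyhedron and let the lengths of the interior edges vary. The flat metrics are the critical points of the Hilbert--Einstein function $\cS$ of Regge \cite{Regge}, and rigidity can be read from the matrix $M_T=-\operatorname{Hess}\cS$. Izmestiev and Schlenker \cite{IS} found its signature.

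\begin{thm}[Izmestiev--Schlenker]\label{tm:IS}
For a triangulation $T$ of a convex polyhedron in $\R^3$ with $m$ interior and $k$ flat vertices, $M_T$ has $m$ negative eigenvalues and corank $3m+k$.
\end{thm}

They deduced the infinitesimal rigidity of every polyhedron $P$ with vertices in convex position such that $P$ and its complement in $\conv P$ can be triangulated without new vertices.

Theorem \ref{tm:IS} mirrors the smooth theory \cite{Koiso}. The kernel corresponds to diffeomorphisms, the $m$ negative directions to conformal changes, and the rest to transverse traceless tensors. In this paper we ask what happens in higher dimensions, and above all in dimension four, for which Regge introduced $\cS$. There the equations $d\cS=0$ only impose the vanishing of certain averages of the curvature. The kernel of $M_T$ is therefore no longer controlled by a classical rigidity theorem.

\subsection{Main results.}

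The terms used here are defined in Sections \ref{ss:def}--\ref{ss:curv}. Throughout, $m$ and $k$ are the numbers of interior and of flat vertices of $T$.

\begin{thm}\label{tm:four}
Let $N$ be a convex polytope in $\R^4$ or in an open hemisphere of $S^4$, or a compact connected hyperbolic $4$-manifold whose boundary is empty or convex and polyhedral. For every Delaunay triangulation $T$ of $N$, the matrix $M_T$ has exactly $m$ negative eigenvalues. Its kernel consists of the trivial variations and has dimension $4m+k$.
\end{thm}

There is no assumption on the size or the fatness of the simplices. The appendix shows that the theorem is false for general triangulations, and false for Delaunay triangulations in every dimension $d\ge5$. However, for $d=3,4$ the gradient of $\cS$ coincides with a circumcentric Einstein curvature $E$, and this has the expected behavior in all dimensions.

\begin{thm}\label{tm:all}
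For a Delaunay triangulation of a convex polytope in $\R^d$, $d\ge3$, the matrix $(-\partial E_e/\partial l_{e'})$ is symmetric, has $m$ negative eigenvalues, and has corank $dm+k$.
\end{thm}

The same method applies to non-convex polyhedra.

\begin{thm}\label{tm:rigid}
Let $T$ be a triangulation of a convex polytope $N\subset\R^d$, $d\ge3$, and let $P$ be a polyhedron which is a union of simplices of $T$.
\begin{enumerate}
\item If $T$ is regular and all vertices of $T$ on $\partial P$ are vertices of $N$, then $P$ is infinitesimally rigid.
\item If $T$ is Delaunay and $k=0$, then an infinitesimal flex of $P$ is trivial as soon as it preserves the mean curvature at those vertices of $\partial P$ which are interior to $N$.
\end{enumerate}
\end{thm}

Part (2) requires no convexity of $P$. It applies to any connected closed hypersurface made of Delaunay simplices of a generic point set.

For $d=3$, part (1) is essentially contained in \cite{IS}, where regularity is not needed. In $\R^4$ it is needed: the appendix describes an infinitesimally flexible polyhedron satisfying the analogs of all the hypotheses of \cite{IS}. We do not decide the conjecture of \cite{IS} that, in $\R^3$, the hypothesis on the complement is superfluous.

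\subsection{Earlier results.}

In dimension four the Hessian was known for special triangulations. Ro\v cek and Williams \cite{RW} treated the subdivided cubic lattice, which is a degenerate Delaunay triangulation, and found an extra zero mode at each vertex. Dittrich and Steinhaus \cite{DS} computed the Hessian for a single Pachner move. With Kami\'nski \cite{DKS} they showed that it contains a factor which vanishes when the six vertices lie on a sphere.

Izmestiev \cite{survey} related $M_T$, for a convex $3$-polytope coned from an interior point, to Minkowski's inequality. He also suggested that a discrete Bochner method should give the signature on closed hyperbolic $3$-manifolds. Section \ref{sec:bochner} provides such a method, for regular triangulations, in all dimensions. Flexes of surfaces which preserve the mean curvature were studied by Lam and Pinkall \cite{LP}.

Our algebraic language comes from the theory of simple polytopes. The integral of piecewise polynomials is Brion's \cite{Brion}, and the connection between face rings and rigidity is developed by Lee \cite{Lee}. For polytopes, Theorem \ref{tm:key} below is a relative form of McMullen's Hodge--Riemann relations \cite{McM} in degree two. We do not use those relations. Our argument is local, which is why it applies to manifolds. It is akin to the Bochner method for mixed volumes \cite{SvH} and to the local-to-global arguments of tropical Hodge theory \cite{AP}.

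\subsection{Definitions.}\label{ss:def}

Let $d\ge3$ and $V=\R^{d+1}$. The space of curvature $K=0,1,-1$ is realized in $V$ as the hyperplane where the first coordinate is $1$, the unit sphere, or the hyperboloid. The scalar product $\langle\,,\rangle$ is Euclidean for $K\ge0$ and Lorentzian for $K=-1$.

From now on $N$ is a convex $d$-polytope in Euclidean space or in an open hemisphere, or a compact connected hyperbolic $d$-manifold with empty or locally convex polyhedral boundary. A \emph{triangulation} $T$ of $N$ is a simplicial complex with geodesic simplices. A simplex is \emph{interior} if it is not contained in $\partial N$. A \emph{hinge} is a simplex of dimension $d-2$. A boundary vertex is \emph{flat} if the tangent cone of $N$ there is a half-space. The star $\st\tau$ of a simplex develops injectively into the model space, so we may treat its vertices as vectors of $V$.

\begin{defi}
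A function $\ell$ on the vertices of $T$ is a \emph{height function} if the following holds whenever two $d$-simplices $\sigma,\sigma'$ share a facet: the linear form on $V$ which agrees with $\ell$ on $\sigma$ is strictly less than $\ell$ at the remaining vertex of $\sigma'$. For $K=-1$ we also require $\ell<0$.

The triangulation is \emph{regular} if it has a height function. It is \emph{Delaunay} if the following function is one:
$$\psi(v)=\langle v,v\rangle\quad(K=0),\qquad \psi(v)=2K\quad(K=\pm1).$$
\end{defi}

The last condition is the usual one: the remaining vertex of $\sigma'$ lies strictly outside the sphere circumscribed about $\sigma$. For $K=-1$ this sphere may be a horosphere or an equidistant hypersurface. Generic finite subsets of $\R^d$ have Delaunay triangulations, and so do generic sufficiently dense finite subsets of a closed hyperbolic manifold.

A \emph{polyhedron} $P\subset\R^d$ is the compact region bounded by a connected closed triangulated hypersurface. An \emph{infinitesimal flex} assigns velocities to the vertices of $\partial P$ so that the lengths of the edges of $\partial P$ are stationary. It is \emph{trivial} if it comes from a Killing field. If all flexes are trivial, $P$ is \emph{infinitesimally rigid}.

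\subsection{The Hilbert--Einstein function.}

Change the lengths $l_e$ of the interior edges slightly from their initial values $l^0$. Keep the boundary lengths fixed, and keep the simplices of curvature $K$. Let $\omega_F$ be the sum of the dihedral angles at a hinge $F$. Put $\kappa_F=2\pi-\omega_F$ if $F$ is interior and $\kappa_F=\pi-\omega_F$ otherwise.

\begin{defi}
The \emph{Hilbert--Einstein function} and the matrix $M_T$ are
$$\cS(l)=\sum_F\kappa_F\vol F+(d-1)K\vol N,\qquad M_T=-\Big(\frac{\partial^2\cS}{\partial l_e\partial l_{e'}}(l^0)\Big).$$
\end{defi}

The Schl\"afli formula for a simplex $\sigma$ with dihedral angles $\theta_F$ reads $(d-1)K\,d\vol\sigma=\sum_F\vol F\,d\theta_F$. Summing over the simplices gives $d\cS=\sum\kappa_F\,d\vol F$, where only interior hinges contribute. So $l^0$ is a critical point, and
\begin{equation}\label{eq:hess}
M_T=\sum_{F\text{ interior}}d\omega_F\otimes d\vol F .
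\end{equation}

\subsection{Curvature at edges and vertices.}\label{ss:curv}

Let $K=0$. If $\tau$ is a facet of $\tau'$, let $s(\tau,\tau')$ be the signed distance from the circumcenter of $\tau'$ to the affine hull of $\tau$, positive on the side of $\tau'$. For a face $\tau$ of codimension $j$ in $F$, the signed volume of the circumcentric dual of $\tau$ in $F$ is
$$\vol(\tau|F)=\frac1{j!}\sum_{\tau=\tau_0\subset\dots\subset\tau_j=F}\ \prod_{i=1}^js(\tau_{i-1},\tau_i),$$
the sum being over complete flags. For an interior edge $e$ and a vertex $v$ put
$$E_e=\sum_{F\supset e}\vol(e|F)\,\kappa_F,\qquad R_v=\sum_{F\ni v}\vol(v|F)\,\kappa_F .$$

We call $E_e$ the \emph{Einstein curvature}; it equals $\partial\cS/\partial l_e$ when $d=3,4$. We call $R_v$ the \emph{scalar curvature} at an interior vertex and the \emph{mean curvature} at a boundary vertex. The same formula defines the mean curvature of a non-convex polyhedron. Since $\sum_{v\in F}\vol(v|F)=\vol F$, we have $\cS=\sum_vR_v$.

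Theorem \ref{tm:four} has two non-linear consequences. The second is a local discrete analog of the Shi--Tam inequality \cite{ST}.

\begin{cor}\label{cor}
In Theorem \ref{tm:four} assume $k=0$. Let $Z$ be the set of length vectors obtained by slightly moving the interior vertices in $N$. For $l$ close enough to $l^0$:
\begin{enumerate}
\item $d\cS(l)=0$ if and only if $l\in Z$;
\item if $K=0$ and $R_v(l)\ge0$ at all interior vertices, then
$\sum_{v\in\partial N}R_v(l)\le\sum_{v\in\partial N}R_v(l^0)$, with equality only for $l\in Z$.
\end{enumerate}
\end{cor}

\subsection{A quadratic form on the variations of lengths.}

Take a variable $x_v$ for each vertex, write $x_\tau=\prod_{v\in\tau}x_v$, and impose $x_\tau=0$ whenever $\tau$ is not a simplex of $T$. A function $a$ on the vertices is identified with $\sum a(v)x_v$. It is \emph{linear on} $\st\tau$ if its values at the vertices of $\st\tau$ are those of a linear form on $V$. A monomial is \emph{interior} if its variables span an interior simplex. The linear combinations of interior monomials are also called interior; they form an ideal.

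For a $d$-simplex $\sigma$ of a developed star, let $\det\sigma$ be the determinant of its vertices, and let $(x_v^\sigma)_{v\in\sigma}$ be the basis of $V^*$ dual to them. Let $f$ be an interior monomial whose variables span $\tau$. For $\sigma\supset\tau$, let $f^\sigma$ be the result of substituting $x_v^\sigma$ for $x_v$ in $f$. Put
\begin{equation}\label{eq:int}
\int f=\sum_{\sigma\supset\tau}\frac{f^\sigma}{|\det\sigma|\prod_{v\in\sigma}x_v^\sigma}.
\end{equation}
If $\deg f=d+1$, this rational function on $V$ is a constant (Lemma \ref{lm:int}). We extend $\int$ linearly to interior polynomials of degree $d+1$.

We measure an edge $vw$ by its squared chord $L_{vw}=\langle v-w,v-w\rangle$, a function of $l_{vw}$ with positive derivative. A first-order variation of the lengths is encoded as
$$u=\sum_{vw}\dot L_{vw}\,x_vx_w .$$
Let $U$ be the space of variations supported on the interior edges.

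Tangent vectors $q_v$ at the vertices induce the variation
\begin{equation}\label{eq:disp}
u^q=\sum_vx_v\lambda_v,\qquad \lambda_v=\sum_{w\in\st v}2\langle q_v,v-w\rangle\,x_w .
\end{equation}
As $q_v$ varies, $\lambda_v$ runs through all functions which are linear on $\st v$ and vanish at $v$. Call $q$ \emph{admissible} if each $q_v$ is orthogonal to the boundary edges at $v$. This means that $q_v$ is normal to $\partial N$ at the flat vertices and zero at the other boundary vertices. The variations $u^q\in U$ with $q$ admissible are called \emph{trivial}.

All the results above come from the next statement.

\begin{thm}\label{tm:key}
Let $\ell$ be a height function for $T$. For $u,u'\in U$ and an interior vertex $v$ put
$$B(u,u')=\int uu'\ell^{d-3},\qquad r_v(u)=\int x_vu\,\ell^{d-2}.$$
\begin{enumerate}
\item If $r_v(u)=0$ for all interior $v$, then $B(u,u)\ge0$, with equality only if $u$ is trivial.
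\item $B$ has exactly $m$ negative eigenvalues. Its kernel is the space of trivial variations, which has dimension $dm+k$.
\end{enumerate}
\end{thm}

The link with curvature is as follows. Let $G_\tau=(\dim\tau)!\vol\tau$ if $K=0$. If $K\ne0$, let $G_\tau$ be the square root of the absolute value of the Gram determinant of the vertices of $\tau$.

\begin{prop}\label{pr:link}
\begin{enumerate}
\item If $d=4$, then $M_T(u,u')=\frac18\int uu'\psi$ for $u,u'\in U$.
\item If $K=0$, $\tau$ is interior and $j=d-2-\dim\tau\ge0$, then
$$\int x_\tau u\,\psi^j=\frac{2^{j+1}j!}{G_\tau}\sum_{F\supset\tau}\vol(\tau|F)\,d\omega_F(u).$$
\end{enumerate}
\end{prop}

\subsection{From Theorem \ref{tm:key} to the main results.}

Theorem \ref{tm:four} follows from Theorem \ref{tm:key} with $\ell=\psi$ and Proposition \ref{pr:link}(1).

For Theorem \ref{tm:all}, apply Proposition \ref{pr:link}(2) to the interior edges. Since $\dot L_e=2l_e\dot l_e$ and the interior curvatures vanish at $l^0$, the matrix $(-\partial E_e/\partial l_{e'})$ represents $B/(2^{d-1}(d-3)!)$. The same proposition applied to an interior vertex shows that $r_v$ is a negative multiple of $dR_v$.

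\begin{proof}[Proof of Theorem \ref{tm:rigid}]
Extend a flex $q$ of $P$ by zero to the other vertices of $T$. Let $u$ agree with $u^q$ on the edges contained in $P$ and vanish on the others. Then $u$ is supported on edges interior to $P$, so $u\in U$.

If $\tau$ is interior to $P$, then $x_\tau u=x_\tau u^q$. If $v\notin P$, then $x_vu=0$. By Lemma \ref{lm:int}(3), we get $B(u,u)=0$, and $r_v(u)=0$ at all interior vertices not on $\partial P$. In case (1) there are no other interior vertices. In case (2) take $\ell=\psi$. For an interior hinge $F$, the number $d\omega_F(u)$ is the variation of the dihedral angle of $P$ if $F\subset\partial P$, and is zero otherwise. By Proposition \ref{pr:link}(2), the remaining $r_v(u)$ are multiples of the variations of the mean curvature of $P$, and so they vanish too.

Theorem \ref{tm:key}(1) now gives $u=u^{q'}$ with $q'$ admissible. The velocities $q-q'$ preserve all edges in $P$. The $d$-simplices of $P$ are connected through their facets, so $q-q'$ is a Killing field on $P$.

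It remains to see that $q'=0$ on $\partial P$. In case (1) this follows from admissibility. In case (2), $q'$ vanishes on $\partial N$ and preserves the edges of every $d$-simplex outside $P$. Since $\R^d\setminus P$ is connected, each such simplex is joined to a boundary facet of $T$ by a chain of such simplices, consecutive ones sharing a facet. So $q'$ vanishes on all of them. Every vertex of $\partial P$ lies on one of them or on $\partial N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{tm:four}, $Z$ is a $4m$-dimensional manifold of critical points whose tangent space at $l^0$ is $\ker M_T$. The implicit function theorem gives (1).

For (2), let $R$ be the vector of the scalar curvatures at the interior vertices. The forms $r_v$ are linearly independent (Section \ref{ss:end}). So $Y=R^{-1}(0)$ is a manifold near $l^0$, and it contains $Z$. By Theorem \ref{tm:key}(1), the Hessian of $\cS|_Y$ is negative definite transversally to $Z$. Hence $\cS\le\cS(l^0)$ on $Y$ near $l^0$, with equality only on $Z$.

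Given $l$, choose $l'\in Y$ with $|l-l'|\le C\|R(l)\|_1$, where $C$ is independent of $l$. As $d\cS(l^0)=0$, we have $\cS(l)\le\cS(l')+\frac12\|R(l)\|_1$ for $l$ close to $l^0$. If $R(l)\ge0$, then
$$\sum_{v\in\partial N}R_v(l)=\cS(l)-\|R(l)\|_1\le\cS(l')-\tfrac12\|R(l)\|_1\le\cS(l^0).$$
Equality forces $l=l'\in Z$.
\end{proof}

\subsection{Proving Theorem \ref{tm:key} and Proposition \ref{pr:link}.}

There are three steps, which occupy the next three sections:
\begin{itemize}
\item the variation of the angle around a hinge is expressed by the integral \eqref{eq:int};
\item each vertex and each edge carries a quadratic form with at most one positive direction;
\item $-B$ is a positive combination of these local forms, and their arguments can be chosen so as to avoid the positive directions.
\end{itemize}

\section{The Hessian as an integral}

\subsection{Properties of the integral.}

The first two assertions below are standard \cite{Brion}. We include the short proof.

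\begin{lemma}\label{lm:int}
\begin{enumerate}
\item The sum \eqref{eq:int} is zero if $\deg f\le d$. If $\deg f=d+1$, it is a constant independent of the development. In particular $\int x_\sigma=1/|\det\sigma|$.
\item Let $f$ be interior of degree $d$, with all its monomials divisible by $x_\tau$. If $\lambda$ is linear on $\st\tau$, then $\int\lambda f=0$.
\item If $f$ is interior of degree $d-1$, then $\int u^qf=0$ for every $q$, admissible or not.
\end{enumerate}
\end{lemma}

\begin{proof}
The term of $\sigma$ in \eqref{eq:int} has only simple poles, along the hyperplanes $x_a^\sigma=0$ with $a\notin\tau$. The facet $\sigma\setminus a$ contains $\tau$, so it is interior and lies in a second simplex $\sigma'=(\sigma\setminus a)\cup a'$. We have $|\det\sigma|\,x_a^\sigma=-|\det\sigma'|\,x_{a'}^{\sigma'}$, and the other coordinates of $\sigma$ and $\sigma'$ agree on the hyperplane. So the poles cancel in pairs, and the sum is a homogeneous polynomial of degree $\deg f-d-1$. Two developments differ by a linear map of determinant $\pm1$. This proves (1).

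In (2), each monomial of $f$ contributes a linear form times a sum which vanishes by (1). Assertion (3) follows from (2) and \eqref{eq:disp}.
\end{proof}

We will use (2) in the following way. Let $\tau$ be interior, let $a$ be a function on the vertices, and let $\mu$ be linear on $\st\tau$ and equal to $a$ on $\tau$. Then, for $g$ of the appropriate degree,
\begin{equation}\label{eq:reduce}
\int x_\tau\,a\,g=\sum_{c}(a-\mu)(c)\int x_{\tau\cup c}\,g,
\end{equation}
where $c$ runs over the vertices of the link of $\tau$.

\subsection{The angle around a hinge.}

\begin{lemma}\label{lm:angle}
For an interior hinge $F$ and any variation $u$ of the edge lengths,
$$d\omega_F(u)=\frac{G_F}2\int x_Fu .$$
\end{lemma}

\begin{proof}
Both sides vanish on every $u^q$. By moving first the vertices of $F$ and then each vertex of its link, we can produce any variation of the edges of $\st F$ which meet $F$. So it suffices to treat $u=x_ax_b$, where $\sigma=F\cup\{a,b\}$ is a $d$-simplex.

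Let $h_a,h_b$ be the lengths of the components of $a,b$ orthogonal to $F$. Here we project along the affine hull of $F$ if $K=0$, and along its linear span otherwise. The angle between these components is the dihedral angle $\theta$ of $\sigma$ at $F$. With the other edges fixed,
$$L_{ab}=\mathrm{const}-2h_ah_b\cos\theta,\qquad |\det\sigma|=G_Fh_ah_b\sin\theta .$$
Hence $\partial\theta/\partial L_{ab}=G_F/(2|\det\sigma|)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{pr:link}.}

Let $d=4$, and let $F=abc$ be a triangle of area $A$. We claim that
\begin{equation}\label{eq:area}
G_F\frac{\partial A}{\partial L_{ab}}=\frac14(\psi-\mu_{ab})(c),
\end{equation}
where $\mu_{ab}$ is a linear form which depends only on $a,b$ and agrees with $\psi$ at $a$ and $b$.

If $K=0$, Heron's formula shows that the left side is
$$\tfrac18(L_{ac}+L_{bc}-L_{ab})=\tfrac14\langle c-a,c-b\rangle,$$
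which has this form.

If $K=\pm1$, put $\gamma_{ab}=K\langle a,b\rangle=1-KL_{ab}/2$ and $D=1+\gamma_{ab}+\gamma_{ac}+\gamma_{bc}$. The classical area formula is $A=2\arg(D+iG_F)$, where
$$G_F^2=1-\gamma_{ab}^2-\gamma_{ac}^2-\gamma_{bc}^2+2\gamma_{ab}\gamma_{ac}\gamma_{bc}.$$
Since $G_F^2+D^2=2(1+\gamma_{ab})(1+\gamma_{ac})(1+\gamma_{bc})$, differentiation gives
$$G_F\frac{\partial A}{\partial\gamma_{ab}}=2\,\frac{D(\gamma_{ac}\gamma_{bc}-\gamma_{ab})-G_F^2}{G_F^2+D^2}=\frac{\gamma_{ac}+\gamma_{bc}}{1+\gamma_{ab}}-1 .$$
This is \eqref{eq:area} with $\mu_{ab}(c)=2\langle a+b,c\rangle/(1+\gamma_{ab})$.

Now write $u'=\sum u'_{ab}x_ax_b$. Combining \eqref{eq:hess}, Lemma \ref{lm:angle}, \eqref{eq:area} and \eqref{eq:reduce}, we obtain (1):
$$M_T(u,u')=\frac18\sum_{ab}u'_{ab}\sum_c(\psi-\mu_{ab})(c)\int x_ax_bx_cu=\frac18\int uu'\psi .$$

For (2), choose $\mu$ so that $\psi-\mu$ is the power of a point with respect to the smallest sphere through the vertices of $\tau$. The distance from $c$ to the affine hull of $\tau$ is $G_{\tau\cup c}/G_\tau$, and so
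$$(\psi-\mu)(c)=2\,s(\tau,\tau\cup c)\,G_{\tau\cup c}/G_\tau .$$
Applying \eqref{eq:reduce} $j$ times gives
$$\int x_\tau u\,\psi^j=2^jj!\sum_{F\supset\tau}\vol(\tau|F)\frac{G_F}{G_\tau}\int x_Fu,$$
and Lemma \ref{lm:angle} concludes the proof. \qed

\section{The quadratic forms at the vertices and edges}

Fix a height function $\ell$. For a simplex $\tau$ of codimension $n\ge2$ put
$$Q_\tau(a,b)=\int x_\tau\,ab\,\ell^{n-2},$$
whenever $a,b$ have degree one and $x_\tau a$ is interior. We write $Q_\tau(a)=Q_\tau(a,a)$.

\subsection{Interior simplices.}

We use Minkowski's quadratic inequality, with its equality case, in the following classical form; see \cite[Appendix]{CdV}.

\begin{thm}[Minkowski, Alexandrov]\label{tm:mink}
Regard the volume of a simple convex polytope of dimension $n\ge2$ as a function of its support numbers, the facet normals being fixed. Its Hessian has exactly one positive eigenvalue, and its kernel consists of the variations induced by translations.
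\end{thm}

\begin{lemma}\label{lm:interior}
Let $\tau$ be an interior simplex of codimension $n$. Then $\int x_\tau\ell^n>0$. If $n\ge2$ and $Q_\tau(a,\ell)=0$, then $Q_\tau(a)\le0$, with equality only if $a$ is linear on $\st\tau$.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma \ref{lm:int}(1). For $n\ge1$, Lemma \ref{lm:int}(2) allows us to subtract linear functions, so we may assume that $\ell$ and $a$ vanish on $\tau$. The star of $\tau$ projects to a complete simplicial fan in $V/\operatorname{span}\tau$, on which $\ell$ is strictly convex. Thus every $h$ near $\ell$ which vanishes on $\tau$ is the support function of a simple $n$-polytope $\Pi_h$ in the dual space. Its vertices are the linear forms $h^\sigma$.

With a suitable normalization of the volume, the Lawrence--Brion formula \cite{Law,Brion} states that
$$n!\vol\Pi_h=\sum_{\sigma\supset\tau}\frac{(h^\sigma)^n}{|\det\sigma|\prod_{w\in\sigma\setminus\tau}x_w^\sigma}.$$
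The right side is $\int x_\tau h^n$. This proves the first claim. It also shows that $Q_\tau$ is a positive multiple of the Hessian in Theorem \ref{tm:mink}, with translations corresponding to linear functions. Since $Q_\tau(\ell)>0$, the second claim follows.
\end{proof}

\subsection{Boundary simplices.}

Let $\tau\subset\partial N$ have codimension at least two. Call a vertex $w$ of its link \emph{inner} if $\tau\cup w$ is interior. The convexity of $N$ enters through the next lemma.

\begin{lemma}\label{lm:boundary}
If $a$ is a combination of the $x_w$ with $w$ inner, then $Q_\tau(a)\le0$, with equality only if $a$ is linear on $\st\tau$.
\end{lemma}

\begin{proof}
By convexity there is a linear form $\lambda\ne0$ which vanishes on $\tau$ and is non-negative on $\st\tau$. It is positive at the inner vertices.

For $w$ inner and $z$ in the link, put $W_{wz}=Q_\tau(x_w,x_z)$. If $z\ne w$, then $W_{wz}>0$ when $wz$ is an edge of the link, by Lemma \ref{lm:interior}, and $W_{wz}=0$ otherwise. Lemma \ref{lm:int}(2) gives $\sum_z\lambda(z)W_{wz}=0$.

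Put $b_w=a(w)/\lambda(w)$ at the inner vertices and $b_w=0$ at the others. Eliminating the diagonal entries $W_{ww}$, we obtain
$$Q_\tau(a)=-\sum_{wz}W_{wz}\lambda(w)\lambda(z)(b_w-b_z)^2\le0,$$
where the sum is over the edges of the link with at least one inner endpoint.

Suppose that equality holds and that $b$ takes a value $\beta\ne0$. Let $C=\{w:b_w=\beta\}$. Every neighbor of $C$ in the link lies in $C$ or in $\ker\lambda$. In $V/\operatorname{span}\tau$, consider the cones over those $d$-simplices of $\st\tau$ which have a vertex in $C$. A wall of such a cone either contains a vertex of $C$, and is then shared with another such cone, or lies in $\ker\lambda$. So these cones fill the half-space $\lambda\ge0$, and the star has no other $d$-simplices. Every vertex of the link is therefore in $C$ or in $\ker\lambda$, and $a=\beta\lambda$ on $\st\tau$.
\end{proof}

\section{A discrete Bochner formula}\label{sec:bochner}

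If $K\ge0$, subtracting a suitable linear form makes $\ell$ negative without changing any of our integrals. So in all cases we may write
$$\ell=-\sum_vy_v,\qquad y_v=c_vx_v,\qquad c_v>0 .$$

\subsection{The formula.}

Let $\cA$ be the space of families $a=(a_v)$, where $a_v$ is a combination of those $y_w$ for which $vw$ is an interior edge. Put
$$u(a)=\sum_vy_va_v .$$
The map $a\mapsto u(a)$ sends $\cA$ onto $U$. Choosing a preimage amounts to dividing the variation of each edge between its two endpoints.

\begin{lemma}\label{lm:bochner}
For $a\in\cA$ and $u=u(a)$,
\begin{equation}\label{eq:bochner}
B(u,u)=-\sum_vc_vQ_v(a_v)-\sum_{vw}c_vc_wQ_{vw}(a_v-a_w),
\end{equation}
where the sums are over all vertices and all edges of $T$. At an interior vertex $v$,
\begin{equation}\label{eq:scalar}
r_v(u)=-Q_v(a_v,\ell)-\sum_{w:\ vw\in T}c_wQ_{vw}(a_v-a_w,\ell).
\end{equation}
\end{lemma}

\begin{proof}
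From $2a_va_w=a_v^2+a_w^2-(a_v-a_w)^2$ and $\sum y_w=-\ell$ we get
\begin{equation}\label{eq:square}
\Big(\sum_vy_va_v\Big)^2=-\ell\sum_vy_va_v^2-\sum_{vw}y_vy_w(a_v-a_w)^2 .
\end{equation}
Each term is interior. Multiplying by $\ell^{d-3}$ and integrating gives \eqref{eq:bochner}. Similarly,
$$u=-\ell a_v-\sum_{w\ne v}y_w(a_v-a_w).$$
Multiplying by $x_v\ell^{d-2}$ and integrating gives \eqref{eq:scalar}.
\end{proof}

\subsection{The choice of a preimage.}

Call $a\in\cA$ \emph{balanced} if $Q_{vw}(a_v-a_w,\ell)=0$ for every interior edge $vw$.

\begin{lemma}\label{lm:positive}
Let $a$ be balanced, let $u=u(a)$, and suppose that $r_v(u)=0$ at all interior vertices. Then $B(u,u)\ge0$. If equality holds, then every $a_v$ is linear on $\st v$.
\end{lemma}

\begin{proof}
By \eqref{eq:scalar}, $Q_v(a_v,\ell)=0$ at the interior vertices. So Lemma \ref{lm:interior} applies to the terms of \eqref{eq:bochner} at all interior vertices and edges.

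Lemma \ref{lm:boundary} applies at the boundary vertices, by the definition of $\cA$. It also applies at a boundary edge $vw$. Indeed, if $y_z$ occurs in $a_v-a_w$, then $vz$ or $wz$ is an interior edge. So either $vwz$ is an interior triangle or $x_vx_wx_z=0$.

Thus every term contributes non-negatively to \eqref{eq:bochner}. If the total is zero, then $Q_v(a_v)=0$ for all $v$, and the equality cases of the two lemmas apply.
\end{proof}

This inequality also shows that the balancing equations can be solved.

\begin{lemma}\label{lm:gauge}
Every $u\in U$ equals $u(a)$ for some balanced $a$.
\end{lemma}

\begin{proof}
Consider on $\cA$ the symmetric bilinear form
$$[a,a']=\sum_vc_vQ_v(a_v,a'_v).$$
The kernel $\cG$ of $a\mapsto u(a)$ has a basis indexed by the interior edges. Its element $g^{vw}$ has components $y_w$ at $v$, $-y_v$ at $w$, and zero elsewhere. We have
$$[a,g^{vw}]=\int y_vy_w(a_v-a_w)\ell^{d-2}=c_vc_wQ_{vw}(a_v-a_w,\ell).$$
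So $a$ is balanced exactly when it is orthogonal to $\cG$.

Let $g$ be in the radical of the restriction of $[\,,]$ to $\cG$. Then $g$ is balanced and $u(g)=0$. By Lemma \ref{lm:positive}, each $g_v$ is linear on $\st v$. By Lemma \ref{lm:int}(2), $g$ is orthogonal to the whole of $\cA$.

Now take any preimage $a$ of $u$. The linear form $[a,\cdot\,]$ on $\cG$ vanishes on that radical, so it equals $[g',\cdot\,]$ for some $g'\in\cG$. Then $a-g'$ is a balanced preimage of $u$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:key}.}\label{ss:end}

Lemmas \ref{lm:positive} and \ref{lm:gauge} give the inequality in (1). In the case of equality, $u=\sum x_v\,c_va_v$, where $c_va_v$ is linear on $\st v$ and vanishes at $v$ and on the boundary edges at $v$. By \eqref{eq:disp}, $u$ is trivial. This proves (1).

\smallskip\noindent\emph{The negative directions.}
These are the conformal variations. For an interior vertex $v$, choose $\mu_v$ linear on $\st v$ with $\mu_v(v)=\ell(v)$, and put $u_v=y_v(\ell-\mu_v)\in U$. By Lemma \ref{lm:int}(2),
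$$B(u,u_v)=c_vr_v(u).$$

Let $f_v$ be real numbers which vanish at the boundary vertices and are not all zero. Apply Lemma \ref{lm:int}(2), and then the identity \eqref{eq:square} with the constants $f_v$ in place of $a_v$. For $u_f=\sum f_vu_v$ this gives
$$B(u_f,u_f)=\int\Big(\sum_vf_vy_v\Big)^2\ell^{d-1}=-\sum_vf_v^2\int y_v\ell^d-\sum_{vw}(f_v-f_w)^2\int y_vy_w\ell^{d-1}.$$
Only interior vertices and edges contribute, so the right side is negative by Lemma \ref{lm:interior}.

Hence the $u_v$ span an $m$-dimensional subspace on which $B$ is negative definite. In particular the forms $r_v$ are linearly independent. The $B$-orthogonal complement of this subspace is $\bigcap_v\ker r_v$, and $B\ge0$ there by (1). So $B$ has exactly $m$ negative eigenvalues. Also by (1), its kernel contains only trivial variations. It contains all of them by Lemma \ref{lm:int}(3).

\smallskip\noindent\emph{The dimension of the kernel.}
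The admissible $q$ form a space of dimension $dm+k$. We must show that $u^q=0$ implies $q=0$. If $u^q=0$, then on each $d$-simplex $q$ comes from a Killing field. These fields agree across the facets and define a Killing field $\xi$ on $N$. If $N$ is a polytope, then $\xi$ vanishes at its vertices, so $\xi=0$.

Let $K=-1$ and suppose that $|\xi|$ has a positive maximum at $p$. By the Jacobi equation, $|\xi|^2$ has positive second derivative at $p$ along every geodesic not tangent to $\xi(p)$. So $p\in\partial N$, and $\partial N$ is not totally geodesic near $p$. The smallest simplex containing $p$ therefore has no flat vertex. Then $\xi$ vanishes at all its vertices, and hence at $p$, a contradiction. \qed

\begin{remark}
If $u\in U$ preserves the angles around all interior hinges, then $u\in\ker B$ by \eqref{eq:reduce} and Lemma \ref{lm:angle}. So $u$ is trivial. For closed hyperbolic manifolds this is the Calabi--Weil rigidity theorem, which is thus a consequence of Minkowski's inequality.
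\end{remark}

\appendix

\section{Two examples}

\subsection{The hypotheses of Theorem \ref{tm:four}.}

Let $d\ge4$. Take a regular $(d-1)$-simplex of circumradius $1$ in a hyperplane of $\R^d$, and two apexes at heights $\pm h$ over its center. Triangulate this bipyramid by $d$ simplices around the axis. Then $m=k=0$, and the axis is the only interior edge. The triangulation is Delaunay exactly when $h<1$.

Vary the half-length $h$ of the axis, keeping the boundary edges fixed. As $h$ grows, the other vertices approach the axis. In each simplex the link of the axis is a regular spherical simplex of growing size. Hence $\partial\omega_F/\partial h>0$ for all interior hinges.

These hinges are congruent. Each is the join of the axis with a face spanned by $d-3$ base vertices. Its volume is a constant times $h\rho$, where $\rho$ is the distance from the axis to the center of that face. The sum $\rho^2+h^2$ stays constant, and initially $\rho^2=3/((d-1)(d-3))$. By \eqref{eq:hess}, the $1\times1$ matrix $M_T$ has the sign of
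$$\frac3{(d-1)(d-3)}-h^2 .$$
For $d=4$, it is positive exactly when $T$ is Delaunay. For $d\ge5$, it is zero or negative for some Delaunay triangulations.

\subsection{An infinitesimally flexible polyhedron in $\R^4$.}

In $\R^3=\mathbb C\times\R$ put, for $j$ modulo $3$,
$$A_j=(e^{2\pi ij/3},1),\qquad B_j=(e^{i(2\pi j/3+t-\pi/3)},-1).$$
Let $O_t$ be the octahedron with faces $A_0A_1A_2$, $B_0B_1B_2$, $A_jB_jB_{j+1}$ and $A_jA_{j+1}B_{j+1}$. It is convex for $t=0$. The determinant of the vertices of a lateral face is $\pm\sqrt3\,(\frac12+\cos t)$. So $O_t$ remains star-shaped about the origin for $0\le t\le\pi/2$.

The polyhedron $O=O_{\pi/2}$ is the twisted octahedron of Sch\"onhardt and Wunderlich, pictured in \cite{IS}. Its complement in its convex hull consists of the three tetrahedra $A_jA_{j+1}B_jB_{j+1}$.

Let $P\subset\R^3\times\R$ be the bipyramid over $O$ with apexes $C_\pm=(0,\pm1)$. Its eight vertices lie on an ellipsoid, so they are in convex position. Joining the segment $C_+C_-$ to the faces of $O$ triangulates $P$. Joining each apex to the three tetrahedra extends this to a triangulation of $\conv P$ without new vertices.

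Define velocities as follows. The triangle $A_0A_1A_2$ rises with speed $1$ and rotates about the axis of $O$ with angular velocity $4$. The triangle $B_0B_1B_2$ descends with speed $1$ and rotates with angular velocity $-4$. The apexes move towards the origin with speed $1$.

Let $\pm z$ be the heights of the two triangles and $\pm w$ those of the apexes. A lateral edge of $O$ has squared length $2-2\cos\varphi+4z^2$, with $\varphi=\pi/6$ or $5\pi/6$. Its derivative is $-16\sin\varphi+8=0$. A boundary edge at an apex has squared length $1+z^2+w^2$, which is also stationary. So this is an infinitesimal flex of $P$. It is not trivial, because it changes the distance between $C_+$ and $C_-$.

\end{document}
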